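\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Products of Banach function spaces and the Bohr radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express the Bohr radius of the unit ball of an $n$-dimensional Banach function space $E$ through the norm of the inclusion $M(E,\ell_2)\subset E'$ and its analogues of higher degree. Unless $E$ is within a power of $\log n$ of $\ell_1^n$, the formula is asymptotically correct up to a factor $\sqrt2$, and asymptotically exact if $E$ is $2$-convex or $2$-concave with constant one. In particular we find the exact asymptotics of the Bohr radius of $\ell_p^n$ for $1<p<2$.
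\end{abstract}
\maketitle

\section*{Introduction.}
Let $E$ be $\mathbb C^n$ with a norm for which $|x|\le|y|$ implies $\|x\|\le\|y\|$, so that $E$ is a complex Banach function space over $n$ points. Moduli, powers and products of vectors are taken coordinatewise. We write $B_E$ for the closed unit ball, $E'$ for the associate space, and $M(E,\ell_2)$ for the space of multipliers, with norm $\|w\|_{M(E,\ell_2)}=\sup_{x\in B_E}\|wx\|_2$. The open unit balls of such spaces are exactly the bounded convex complete Reinhardt domains. The {\it Bohr radius} $K(E)$ is the largest $r\le1$ such that
\[\sum_\alpha|a_\alpha z^\alpha|\le1\qquad(\|z\|<r)\]
for every holomorphic function $\sum a_\alpha z^\alpha$ of modulus at most one on the open unit ball. Bohr's theorem says that $K(\mathbb C)=\frac13$. The question of this paper is how $K(E)$ depends on $E$ in high dimensions.

For the polydisc this question goes back to Dineen and Timoney \cite{DT} and to Boas and Khavinson \cite{BK}. The order of $K(\ell_\infty^n)$ was found by Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{DFOOS}, and Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved that $K(\ell_\infty^n)\sim\sqrt{(\log n)/n}$. After the work of Aizenberg \cite{Aiz} and Boas \cite{Boas}, Defant and Frerick \cite{DF} showed that $K(\ell_p^n)$ has order $((\log n)/n)^{1-1/p}$ for $1\le p\le2$. The problem for an arbitrary $E$ was taken up by Defant, Garc\'{\i}a and Maestre \cite{DGM}, who gave upper and lower estimates in terms of local Banach space theory. The exact order has since been obtained for special classes, such as $2$-convex and Lorentz sequence spaces; see \cite{DGMMM}. As far as we know, neither the order for a general $E$ nor the asymptotic constant for $\ell_p^n$, $1<p<2$, has been determined.

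Our answer is stated in terms of
\[R=R(E)=\sup_{w\ne0}\frac{\|w\|_{E'}}{\|w\|_{M(E,\ell_2)}}\]
and of the same quantity in higher degree. For $k\ge0$ put
\[L_k=\sup\Bigl\{\sum_{|\alpha|=k}|a_\alpha z^\alpha|:\ z\in B_E,\ \sum_{|\alpha|=k}|a_\alpha x^\alpha|^2\le1\text{ for all }x\in B_E\Bigr\},\]
so that $L_0=1$ and $L_1=R$, and let
\[\Lambda(E)=\sup_{k\ge0}L_k^{1/(k+1)}.\]
These numbers involve only sums of non-negative terms. Our main result is that
\[\frac1{\sqrt2}-o(1)\le K(E)\,\Lambda(E)\le1+o(1)\qquad\text{as }\ \frac{\log R}{\log\log n}\to\infty .\]
The product tends to $1$ if $E$ is $2$-convex or $2$-concave with constant one. Moreover, for every $E$ of dimension $n\ge3$,
\[\frac cR\le K(E)\le\frac{C\sqrt{\log(eR)+\log\log n}}R .\]
Here and below $c$ and $C$ denote positive absolute constants. The hypothesis on $R$ excludes only spaces whose normalized basis is equivalent to that of $\ell_1^n$ up to a power of $\log n$. For those we still get the exact order of $K(E)$ when $R\ge(\log n)^\varepsilon$. For smaller $R$ a factor $\sqrt{\log\log n}$ remains between our bounds.

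The method comes from Schep's paper \cite{Schep}, which builds on Lozanovskii's work \cite{Loz}. There, when a pointwise product of unit balls is convex, its polar is the ball of a space of multipliers, so an inequality for multipliers turns into a pointwise factorization. In section 1 we use this to factor every $y\in B_E$ as $|y|=Rsu$, with $u\in B_{\ell_2}$ and $s$ in a $2$-convex envelope of $B_E$. In section 2 we show that $L_{m-1}$ governs the majorants of $m$-homogeneous polynomials. The main step is an estimate for random polynomials on an arbitrary $B_E$. The factor $u$ tells us how to sample the coordinates of $y$, the factor $s$ controls the resulting variance, and the dimension $n$ in the usual estimate is replaced by $R^2$, up to factors $m^2$ and $\log(mn)$. Section 3 contains the results on $K(E)$. In section 4 we compute some cases, and prove that for $1<p<2$
\[K(\ell_p^n)\sim\Bigl(\frac p2\,\max_{t>0}\frac{\log(1+t)}{t^{p/2}}\Bigr)^{1/p}\Bigl(\frac{\log n}n\Bigr)^{1-1/p}.\]

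\section{The product space $F\cdot\ell_2$}
For a homogeneous polynomial $P(x)=\sum a_\alpha x^\alpha$ we write
\[P^\sharp(x)=\sum|a_\alpha|x^\alpha,\qquad\|P\|=\sup_{x\in B_E}|P(x)|,\qquad[P]=\sup_{x\in B_E}\Bigl(\sum|a_\alpha x^\alpha|^2\Bigr)^{1/2}.\]
Thus $L_k$ is the best constant in $\|P^\sharp\|\le L_k[P]$ for degree $k$. It is attained by a polynomial with non-negative coefficients at a point $0\le z\in B_E$. Testing on a monomial, and using the Cauchy--Schwarz inequality with $x=z$, we get
\begin{equation}\label{trivial}
1\le L_k\le N_k^{1/2},\qquad\text{where }N_k=\binom{n+k-1}k .
\end{equation}
In particular $1\le R\le\sqrt n$. A diagonal change of variables affects none of our quantities, so we may assume that the unit vectors $e_i$ have norm one.

Let $D$ be the convex hull of $\{|x|^2:x\in B_E\}$, and let $F$ be the space with unit ball $B_F=\{s:|s|^2\in D\}$. The first part of the next proposition is a case of the results in sections 1 and 2 of \cite{Schep}. We include the short proof.

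\begin{proposition}\label{factor}
The set $B_F\cdot B_{\ell_2}$ is the unit ball of a Banach function space whose associate space is $M(E,\ell_2)$. Hence every $y\in B_E$ can be written as
\[|y|=Rsu,\qquad s,u\ge0,\quad s^2\in D,\quad\|u\|_2\le1 .\]
\end{proposition}
\begin{proof}
The set $D$ is compact, and $0\le d'\le d\in D$ implies $d'\in D$. Therefore $W=B_F\cdot B_{\ell_2}$ is a compact solid neighbourhood of zero. It is convex, since for non-negative vectors and $0\le\theta\le1$
\[\theta s_1u_1+(1-\theta)s_2u_2\le\bigl(\theta s_1^2+(1-\theta)s_2^2\bigr)^{1/2}\bigl(\theta u_1^2+(1-\theta)u_2^2\bigr)^{1/2}.\]
For every $w$ we have
\[\sup_{y\in W}\sum_i|w_iy_i|=\sup_{d\in D}\Bigl(\sum_i|w_i|^2d_i\Bigr)^{1/2}=\|w\|_{M(E,\ell_2)} .\]
As $\|w\|_{E'}\le R\|w\|_{M(E,\ell_2)}$, the bipolar theorem gives $B_E\subset RW$.
\end{proof}

The factor $s$ need not belong to $B_E$. The following lemma shows that a small multiple of it does no harm.

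\begin{lemma}\label{perturb}
Let $P=\sum a_\alpha x^\alpha$ be $m$-homogeneous with $[P]\le1$, and put $Q(t)=\sum|a_\alpha|^2t^\alpha$. Then for $y\in B_E$, $d\in D$ and $A>0$
\[Q(|y|^2+d/A)\le\exp(e^2m^2/A).\]
\end{lemma}
\begin{proof}
Let $\tilde Q$ be the symmetric $m$-linear form of $Q$. Its coefficients are non-negative. For $0\le k\le m$ and $x_1,\dots,x_k\in B_E$ the vector
\[v=\Bigl(1-\frac km\Bigr)|y|+\frac1m\sum_{j=1}^k|x_j|\]
belongs to $B_E$, and $v^2\ge(1-k/m)^2|y|^2+m^{-2}\sum_j|x_j|^2$. Expand $Q$ at the last vector and keep the terms in which each $|x_j|^2$ occurs exactly once. Since $(1-k/m)^{m-k}\ge e^{-k}$, we get
\[1\ge Q(v^2)\ge\frac{m!}{(m-k)!}\,(em)^{-2k}\,\tilde Q(|y|^2,\dots,|y|^2,|x_1|^2,\dots,|x_k|^2).\]
By multilinearity the same bound holds with $d$ in each of the last $k$ places. The binomial expansion now gives $Q(|y|^2+d/A)\le\sum_k(e^2m^2/A)^k/k!$.
\end{proof}

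Next we compare the numbers $L_k$ with one another.

\begin{proposition}\label{mult}
The following hold for $j,k,m\ge1$.
\begin{itemize}
\item[(i)] The sequence $L_k\,k!/k^k$ is submultiplicative. In particular $L_k\le(eR)^k$.
\item[(ii)] $R\,L_{m-1}\le e\,m^{3/2}L_m$.
\item[(iii)] $L_k^{\,j}\le j^{jk/2}L_{jk}$.
\end{itemize}
\end{proposition}
\begin{proof}
To prove (i) let $m=a+b$ with $a,b\ge1$. Let $P=\sum c_\alpha x^\alpha$ be $m$-homogeneous with $c_\alpha\ge0$ and $[P]\le1$, and let $0\le z\in B_E$. Denote by $\sum c_{\beta\gamma}x^\beta y^\gamma$ the part of $P(x+y)$ with $|\beta|=a$ and $|\gamma|=b$, and put $\theta=a^ab^b/m^m$. For $0\le x,y\in B_E$ the vector $v=(ax+by)/m$ lies in $B_E$, and
\[c_\alpha v^\alpha\ge\theta\sum_{\beta+\gamma=\alpha}c_{\beta\gamma}x^\beta y^\gamma .\]
Squaring and summing gives $\sum c_{\beta\gamma}^2x^{2\beta}y^{2\gamma}\le\theta^{-2}$. If $(h_\gamma)$ is a non-negative unit vector in $\ell_2$, it follows by the Cauchy--Schwarz inequality that the polynomial $x\mapsto\sum c_{\beta\gamma}h_\gamma y^\gamma x^\beta$ has $[\,\cdot\,]\le1/\theta$. Its value at $z$ is therefore at most $L_a/\theta$. Taking the supremum over $h$ and $y$, we see that $H(y)=\sum c_{\beta\gamma}z^\beta y^\gamma$ satisfies $[H]\le L_a/\theta$. Hence
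\[\binom maP(z)=H(z)\le L_aL_b/\theta,\]
which proves (i).

For the other parts observe that a multi-index of degree $m=m_1+\dots+m_j$ can be written in at most $m!/(m_1!\cdots m_j!)$ ways as an ordered sum of multi-indices of degrees $m_1,\dots,m_j$. By the Cauchy--Schwarz inequality, homogeneous polynomials of these degrees satisfy
\[[P_1\cdots P_j]^2\le\frac{m!}{m_1!\cdots m_j!}\,[P_1]^2\cdots[P_j]^2 .\]
Part (iii) follows by taking the $j$-th power of an extremal polynomial, as $(jk)!/k!^j\le j^{jk}$. For (ii) choose $P_1,P_2$ of degrees $m-1$ and $1$, with non-negative coefficients and $[P_1]=[P_2]=1$, and $0\le z_1,z_2\in B_E$ with $P_1(z_1)=L_{m-1}$ and $P_2(z_2)=R$. Then $[P_1P_2]\le\sqrt m$, while the value of $P_1P_2$ at $((m-1)z_1+z_2)/m$ is at least $L_{m-1}R/(em)$.
\end{proof}

Write $\lambda_k=L_k^{1/(k+1)}$, so that $\Lambda=\Lambda(E)=\sup_k\lambda_k$. Up to a constant, this supremum is attained at a degree of order $\log(eR)$.

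\begin{corollary}\label{Lambda}
The following hold.
\begin{itemize}
\item[(i)] $\lambda_k\ge R^{k/(k+1)}/\sqrt k$ for $k\ge1$, and $cR/\sqrt{\log(eR)}\le\Lambda\le eR$.
\item[(ii)] If $\lambda_k\ge\Lambda/2$, then $k+1\ge c\log(eR)$.
\item[(iii)] If $k$ is the least power of $2$ with $k\ge\log(eR)$, then $cL_k^{1/k}\le\Lambda\le CL_k^{1/k}$.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition \ref{mult} we have $(R/\sqrt k)^k\le L_k\le(eR)^k$. This gives (i), where for the lower bound on $\Lambda$ we take $k=\lceil\log(eR)\rceil$.

Now let $\lambda_k\ge\Lambda/2$. From $L_{2k}\ge2^{-k}L_k^2$ we get
\[2\lambda_k\ge\lambda_{2k}\ge2^{-1/2}\lambda_k^{1+1/(2k+1)} .\]
Hence $\Lambda\le2\lambda_k\le2\cdot3^{2k+1}$, and (ii) follows from (i).

For (iii) put $\Theta=L_k^{1/k}$. Since $\Theta\le eR$, we have $\lambda_k=\Theta^{k/(k+1)}\ge\Theta/e$. For the reverse inequality write a given $h\ge1$ as a multiple of $k$ plus a sum of distinct powers $2^i<k$. Proposition \ref{mult}(iii) gives $L_{2^i}\le(k/2^i)^{2^i/2}\Theta^{2^i}$, and the product of the numbers $(k/2^i)^{2^i/2}$ is at most $2^k$. By Proposition \ref{mult}(i) we obtain $L_h\le e^h2^k\Theta^h$, so that $\lambda_h\le e\,2^{k/(h+1)}\Theta$. Choose $h$ with $\lambda_h\ge\Lambda/2$. Then $k/(h+1)\le C$ by (ii).
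\end{proof}

\begin{remark}
Let $\|e_i\|=1$ and put $\Delta=\sup_{x\in B_E}\|x\|_1$. Then $\sqrt\Delta\le R\le\Delta$. Indeed, $\|w\|_{E'}\le\Delta\|w\|_\infty\le\Delta\|w\|_{M(E,\ell_2)}$, while $w=(1,\dots,1)$ has norm $\Delta$ in $E'$ and norm at most $\sqrt\Delta$ in $M(E,\ell_2)$. So $R$ is small exactly when $E$ is close to $\ell_1^n$.
\end{remark}

\section{Majorants of homogeneous polynomials}
Let $\chi_m$ be the best constant in $\|P^\sharp\|\le\chi_m\|P\|$ for $m$-homogeneous polynomials. This is the unconditional constant of the monomials of degree $m$. We will show that it is close to $L_{m-1}$. We start with a well-known estimate of Harris \cite{Harris}.

\begin{lemma}\label{gradient}
If $P$ is $m$-homogeneous and $y\in B_E$, then $\|\nabla P(y)\|_{E'}\le em\|P\|$.
\end{lemma}
\begin{proof}
For $h\in B_E$ the function $\zeta\mapsto P((1-1/m)y+\zeta h/m)$ is bounded by $\|P\|$ on the unit disc. Its derivative at $0$ is $m^{-1}(1-1/m)^{m-1}\sum_i\partial_iP(y)h_i$. Now apply Cauchy's inequality.
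\end{proof}

The passage from degree $m$ to degree $m-1$ in the next theorem follows the scheme of \cite{DFOOS} and \cite{DF}. We use the inequality of Bayart \cite{Bayart02}, based on \cite{Weissler}, which says that every $k$-homogeneous polynomial $G$ satisfies
\[\|G\|_{L^2(\mathbb T^n)}\le2^{k/2}\|G\|_{L^1(\mathbb T^n)} .\]

\begin{theorem}\label{upper}
For every $E$ and $m\ge1$ we have $\chi_m\le e\,2^{(m-1)/2}L_{m-1}$. If $E$ is $2$-concave with constant one, then $\chi_m\le e\,L_{m-1}$.
\end{theorem}
\begin{proof}
Let $P$ be $m$-homogeneous with $\|P\|\le1$, and let $0\le z\in B_E$. For $x\in B_E$ put
\[g_i(x)=\Bigl(\int_{\mathbb T^n}|\partial_iP(x\zeta)|^2\,d\zeta\Bigr)^{1/2}.\]
By Bayart's inequality and Lemma \ref{gradient},
\[\sum_iz_ig_i(x)\le2^{(m-1)/2}\int_{\mathbb T^n}\sum_iz_i|\partial_iP(x\zeta)|\,d\zeta\le2^{(m-1)/2}em .\]
If $E$ is $2$-concave with constant one, then $E'$ is $2$-convex with constant one (see \cite[1.d.4]{LT}). In that case
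\[\sum_iz_ig_i(x)\le\|g(x)\|_{E'}\le\Bigl(\int_{\mathbb T^n}\|\nabla P(x\zeta)\|_{E'}^2\,d\zeta\Bigr)^{1/2}\le em .\]
Consider the $(m-1)$-homogeneous polynomial $H=\sum_iz_i\,\partial_iP^\sharp$. Parseval's identity and the triangle inequality in $\ell_2$ give $[H]\le\sup_x\sum_iz_ig_i(x)$. By Euler's identity $mP^\sharp(z)=H(z)\le L_{m-1}[H]$, and both statements follow.
\end{proof}

For the lower bound we choose signs at random, as is done in \cite{BK}, \cite{Boas}, \cite{DGM} and \cite{Bayart12}. A union bound over a net of $B_E$ would cost a factor $\sqrt n$. To avoid this we sample coordinates, in the spirit of Maurey's empirical method \cite{Pisier}, with probabilities supplied by Proposition \ref{factor}.

\begin{theorem}\label{signs}
Let $n\ge2$ and $m\ge1$, and let $P=\sum a_\alpha x^\alpha$ be $m$-homogeneous. Then there are signs $\varepsilon_\alpha=\pm1$ such that $P_\varepsilon=\sum\varepsilon_\alpha a_\alpha x^\alpha$ satisfies
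\[\|P_\varepsilon\|\le CmR\sqrt{\log(mn)}\;[P].\]
\end{theorem}
\begin{proof}
Assume that $[P]=1$ and $\|e_i\|=1$. Then $\|x\|_\infty\le\|x\|\le\|x\|_1$. Let $\delta=1/(8mn)$, let $\Gamma$ be the set of points of $\delta(\mathbb Z+i\mathbb Z)$ in the closed unit disc, and let $\Pi=\{1/n,2/n,\dots,1\}$.

By an {\it array} $\omega$ we mean a set $I\subset\{1,\dots,n\}$ together with a pair $(y_i,p_i)\in\Gamma\times\Pi$ for each $i\in I$. Put
\[b_\alpha(\omega)=a_\alpha\prod_{i:\,\alpha_i>0}\frac{y_i^{\alpha_i}}{p_i}\]
if $\alpha$ is supported in $I$, and $b_\alpha(\omega)=0$ otherwise. Let $\sigma(\omega)^2=\sum_\alpha|b_\alpha(\omega)|^2$. The number of arrays with $|I|=l$ is at most $M^l$, where $M=n^2(17mn)^2$. For independent random signs, Hoeffding's inequality applied to the real and imaginary parts gives
\[\mathbb P\Bigl(\Bigl|\sum_\alpha\varepsilon_\alpha b_\alpha(\omega)\Bigr|>t\,\sigma(\omega)\Bigr)\le4e^{-t^2/4}.\]
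Take $t^2=4|I|\log(6M)$. Since $4\sum_{l\ge1}6^{-l}<1$, we can fix the signs so that
\begin{equation}\label{arrays}
\Bigl|\sum_\alpha\varepsilon_\alpha b_\alpha(\omega)\Bigr|\le2\sigma(\omega)\sqrt{|I|\log(6M)}
\end{equation}
for every array $\omega$. When $I$ is empty both sides vanish.

Now let $y\in B_E\cap\Gamma^n$, and write $|y|=Rsu$ as in Proposition \ref{factor}. Put $A=e^2m^2$, and let $p_i$ be the least element of $\Pi$ with $p_i\ge\min(1,AR^2u_i^2)$. Then
\begin{equation}\label{prob}
\sum_ip_i\le AR^2+1\qquad\text{and}\qquad\frac{|y_i|^2}{p_i}\le|y_i|^2+\frac{s_i^2}A .
\end{equation}
To see the second inequality, note that either $p_i=1$ or $p_i\ge AR^2u_i^2$. Form a random array $\omega$ by putting each $i$ in $I$ independently with probability $p_i$, and attaching to it the pair $(y_i,p_i)$. Then $\mathbb E\,b_\alpha(\omega)=a_\alpha y^\alpha$. As $p_i\le1$, we get from \eqref{prob} and Lemma \ref{perturb} that
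\[\mathbb E\,\sigma(\omega)^2=\sum_\alpha|a_\alpha|^2\prod_{i:\,\alpha_i>0}\frac{|y_i|^{2\alpha_i}}{p_i}\le Q\bigl(|y|^2+s^2/A\bigr)\le e .\]
Taking expectations in \eqref{arrays} and using the Cauchy--Schwarz inequality, we obtain
\[|P_\varepsilon(y)|\le2\sqrt{e(AR^2+1)\log(6M)}\le CmR\sqrt{\log(mn)} .\]

Finally let $x\in B_E$. Round the real and imaginary parts of its coordinates towards zero to get $y\in\Gamma^n$. Then $y\in B_E$ and $\|x-y\|\le\sqrt2\,n\delta$. By Lemma \ref{gradient},
\[|P_\varepsilon(x)-P_\varepsilon(y)|\le\frac{e\sqrt2}8\,\|P_\varepsilon\|\le\frac12\|P_\varepsilon\| .\]
Thus $\|P_\varepsilon\|$ is at most twice the maximum of $|P_\varepsilon|$ on $B_E\cap\Gamma^n$, and the proof is complete.
\end{proof}

\begin{corollary}\label{lower}
For $n\ge2$ and $m\ge1$,
\[\chi_m\ge\frac{L_{m-1}}{Cm^{5/2}\sqrt{\log(mn)}} .\]
\end{corollary}
\begin{proof}
Changing signs does not change $P^\sharp$. Hence the above theorem gives $L_m\le CmR\sqrt{\log(mn)}\,\chi_m$. Now use Proposition \ref{mult}(ii).
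\end{proof}

\begin{remark}
For fixed $m$ we conclude that $c_mR^{m-1}/\sqrt{\log n}\le\chi_m\le C_mR^{m-1}$ for every $E$ with $n\ge2$, with constants depending only on $m$.
\end{remark}

\section{The Bohr radius}
The link between $K(E)$ and the numbers $\chi_m$ is standard; see \cite{BK} and \cite{DGM}.

\begin{lemma}\label{wiener}
We have $K(E)\le\chi_m^{-1/m}$ for all $m\ge1$. If $\sum_{m\ge1}\chi_mr^m\le\frac12$, then $K(E)\ge r$.
\end{lemma}
\begin{proof}
The first statement follows by applying the definition of $K(E)$ to homogeneous polynomials. For the second let $f=\sum_mP_m$ be the homogeneous expansion of a function with $|f|\le1$, and put $a=|f(0)|$. F.~Wiener's inequality for the functions $\zeta\mapsto f(\zeta x)$ gives $\|P_m\|\le1-a^2$ for $m\ge1$. For $\|z\|<r$ the majorant series is then at most $a+(1-a^2)/2\le1$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a Banach function space of dimension $n\ge3$. Then
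\begin{equation}\label{KL}
\frac1{10}\le K(E)\,\Lambda(E)\le\exp\Bigl(\frac{C\log\log n}{\log(eR)}\Bigr)
\end{equation}
and
\begin{equation}\label{KR}
\frac cR\le K(E)\le\frac{C\sqrt{\log(eR)+\log\log n}}R .
\end{equation}
\end{theorem}
\begin{proof}
Let $r=\theta/(\sqrt2\,\Lambda)$ with $\theta=1/(2e+1)$. Since $L_{m-1}\le\Lambda^m$, Theorem \ref{upper} gives $\sum\chi_mr^m\le e\theta/(1-\theta)=\frac12$. By Lemma \ref{wiener} this proves the lower bound in \eqref{KL}. The lower bound in \eqref{KR} follows from $\Lambda\le eR$.

For the upper bounds we combine Lemma \ref{wiener} with Corollary \ref{lower}. Using $\log(mn)\le m\log n$, we find that for every $m\ge1$
\begin{equation}\label{each}
K(E)\,\lambda_{m-1}\le\exp\Bigl(C\,\frac{1+\log m+\log\log n}m\Bigr).
\end{equation}
If $\lambda_{m-1}\ge\Lambda/2$, then $m\ge c\log(eR)$ by Corollary \ref{Lambda}(ii). The function $(1+\log m)/m$ decreases for $m\ge1$, and $R\le\sqrt n$. So for these $m$ the exponent in \eqref{each} is at most $C\log\log n/\log(eR)$. Taking the supremum over such $m$ gives \eqref{KL}.

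Now take $m=k+1$ with $k=\lceil\log(eR)+\log\log n\rceil$. The right hand side of \eqref{each} is then bounded, and $\lambda_k\ge R/(e\sqrt k)$ by Corollary \ref{Lambda}(i). This proves \eqref{KR}.
\end{proof}

Together with Corollary \ref{Lambda}(iii) this gives the order of the Bohr radius in terms of a single degree.

\begin{corollary}\label{order}
Let $\varepsilon>0$ and $n\ge3$, and assume that $R\ge(\log n)^\varepsilon$. Let $k$ be the least power of $2$ with $k\ge\log(eR)$. Then
\[c\,L_k^{-1/k}\le K(E)\le C_\varepsilon\,L_k^{-1/k},\]
where $C_\varepsilon$ depends only on $\varepsilon$.
\end{corollary}

\begin{theorem}\label{asymptotic}
Let $(E_j)$ be Banach function spaces of dimensions $n_j\ge3$ such that $\log R(E_j)/\log\log n_j\to\infty$. Then
\[\frac1{\sqrt2}\le\liminf_jK(E_j)\Lambda(E_j)\le\limsup_jK(E_j)\Lambda(E_j)\le1 .\]
If the $E_j$ are $2$-concave with constant one, then $K(E_j)\Lambda(E_j)\to1$.
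\end{theorem}
\begin{proof}
The upper bound is contained in \eqref{KL}. Let $\eta=1$ in the $2$-concave case and $\eta=\sqrt2$ in general. Fix $0<\theta<1$ and put $r=\theta/(\eta\Lambda)$, where we suppress the index $j$. By Theorem \ref{upper},
\[\sum_{m\ge1}\chi_mr^m\le e\sum_{m\ge1}\theta^m\,\frac{L_{m-1}}{\Lambda^m}.\]
Each quotient $L_{m-1}/\Lambda^m$ is at most $1$. By Proposition \ref{mult}(i) and Corollary \ref{Lambda}(i) it is also at most $(C\sqrt{\log(eR)})^m/R$, which tends to $0$ for fixed $m$ because $R\to\infty$. So the sum tends to $0$ by dominated convergence. Lemma \ref{wiener} gives $K\Lambda\ge\theta/\eta$ for large $j$, and we let $\theta\to1$.
\end{proof}

\section{Applications}
We will compute $\Lambda(E)$ in some cases. First we record the behaviour of the numbers $N_k$ in \eqref{trivial}.

\begin{lemma}\label{binomial}
As $n\to\infty$ we have $\sup_kN_k^{1/(k+1)}\sim n/\log n$. The supremum over those $k$ which lie outside $[\sqrt{\log n},(\log n)^2]$ is $o(n/\log n)$.
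\end{lemma}
\begin{proof}
For small $k$ use $N_k\le n^k$, and for large $k$ use $N_k^{1/k}\le e(1+n/k)$. In the middle range $N_k\sim n^k/k!$, so that uniformly
\[N_k^{1/(k+1)}\sim\frac{en}{k+1}\,n^{-1/(k+1)} .\]
As a function of a real variable $k$, the right hand side has its maximum $n/\log n$ at $k+1=\log n$. It is asymptotic to this value at $k=\lfloor\log n\rfloor$.
\end{proof}

\begin{theorem}\label{lp}
Let $1<p<2$ and $\frac1p+\frac1{p'}=1$. Put
\[\gamma=\max_{t>0}\frac{\log(1+t)}{t^{p/2}},\qquad\kappa=\Bigl(\frac{p\gamma}2\Bigr)^{1/p}.\]
Then
\[\lim_{n\to\infty}K(\ell_p^n)\Bigl(\frac n{\log n}\Bigr)^{1/p'}=\kappa .\]
\end{theorem}
\begin{proof}
The space $\ell_p^n$ is $2$-concave with constant one. Since $M(\ell_p^n,\ell_2)=\ell_\infty^n$, we have $R=n^{1/p'}$. By Theorem \ref{asymptotic} it suffices to show that $\Lambda\sim\kappa^{-1}(n/\log n)^{1/p'}$.

For the lower bound let $P$ be the elementary symmetric polynomial of degree $k\le n$. Its value at $z=n^{-1/p}(1,\dots,1)$ is $\binom nkn^{-k/p}$. For $\|x\|_p\le1$ and $\rho>0$,
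\[P(|x|^2)\le\rho^{-k}\prod_i(1+\rho|x_i|^2)\le\rho^{-k}\exp(\gamma\rho^{p/2}).\]
Choosing $\rho^{p/2}=2k/(p\gamma)$ gives $[P]\le\kappa^k(e/k)^{k/p}$. Hence
\[L_k\ge\kappa^{-k}\binom nk\Bigl(\frac k{en}\Bigr)^{k/p}.\]
For $k=\lfloor\log n\rfloor$, Stirling's formula yields $\lambda_k\ge(1-o(1))\,\kappa^{-1}(n/\log n)^{1/p'}$.

For the upper bound let $k\ge1$, let $P=\sum a_\alpha x^\alpha$ be $k$-homogeneous with $[P]\le1$, and let $z\ge0$ with $\|z\|_p=1$. Put $\nu=z^p$ and $\theta=2/p-1\in(0,1)$. Fix an integer $l\ge k$. Let $(Y_1,\dots,Y_n)$ have the multinomial distribution with $l$ trials and probabilities $\nu_i$, and define a random point $x$ of the unit sphere by $x_i=(Y_i/l)^{1/p}$.

Write $(y)_a=y(y-1)\cdots(y-a+1)$. For integers $y\ge0$ and $a\ge1$ we have $y^{2a/p}\ge(y)_a\,a!^{\theta}$. Also $\mathbb E\prod_i(Y_i)_{\alpha_i}=(l)_k\,\nu^\alpha$. Therefore
\[\mathbb E\,x^{2\alpha}\ge l^{-2k/p}\,(l)_k\,\nu^\alpha\,\alpha!^{\theta}.\]
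Now $\sum|a_\alpha|^2\,\mathbb E\,x^{2\alpha}\le1$ and $z^{2\alpha}=(\nu^\alpha)^{1+\theta}$. The Cauchy--Schwarz inequality, followed by H\"older's inequality and $\sum_{|\alpha|=k}\nu^\alpha/\alpha!=1/k!$, gives
\[P^\sharp(z)^2\le\frac{l^{2k/p}}{(l)_k}\sum_{|\alpha|=k}\Bigl(\frac{\nu^\alpha}{\alpha!}\Bigr)^\theta\le\frac{l^{2k/p}}{(l)_k\,k!^{\theta}}\,N_k^{1-\theta}.\]
As $1-\theta=2/p'$, this says that
\begin{equation}\label{bk}
L_k\le b_k^{-k}N_k^{1/p'},\qquad\text{where }\ b_k^{2k}=\binom lk\Bigl(\frac{k!}{l^k}\Bigr)^{2/p}.
\end{equation}

It remains to choose $l$. Let $t>0$ attain the maximum which defines $\gamma$, and put $\tau=1+1/t$. The derivative vanishes at $t$, which means that $\tau\log(1+t)=2/p$. Take $l=\lceil\tau k\rceil$. Then $b_k$ does not depend on $n$, and by Stirling's formula
\[\lim_{k\to\infty}b_k^2=\frac{\tau^\tau}{(\tau-1)^{\tau-1}}\,(e\tau)^{-2/p}=\frac{(1+t)^\tau}t\,(e\tau)^{-2/p}=(\tau t^{p/2})^{-2/p}=\kappa^2 .\]
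In particular $1/b_k$ is bounded. From \eqref{bk} and Lemma \ref{binomial} we conclude that $\Lambda\le(1+o(1))\,\kappa^{-1}(n/\log n)^{1/p'}$.
\end{proof}

For $2$-convex spaces the order of the Bohr radius was known; see \cite{DGM}, \cite{DFOOS} and \cite{DGMMM}. To get the constant we use the theorem in section 3 of \cite{Schep} that $B_E\cdot B_{M(E,\ell_2)}=B_{\ell_2}$ whenever $E$ is $2$-convex with constant one.

\begin{theorem}
For each $n$ let $E_n$ be an $n$-dimensional Banach function space which is $2$-convex with constant one. Then $K(E_n)\sim1/\Lambda(E_n)\sim\sqrt{(\log n)/n}$.
\end{theorem}
\begin{proof}
By the factorization just quoted there are $0\le z\in B_{E_n}$ and $0\le w\in B_{M(E_n,\ell_2)}$ with $wz=n^{-1/2}(1,\dots,1)$. Let $P(x)$ be the elementary symmetric polynomial of degree $k\le n$ in the variables $w_ix_i$. Then $P(z)=\binom nkn^{-k/2}$, and $[P]^2\le\binom nkn^{-k}$ by Maclaurin's inequality. Hence $L_k^2\ge\binom nk$, and in particular $R=\sqrt n$. Taking $k=\lfloor\log n\rfloor$, and using \eqref{trivial} and Lemma \ref{binomial}, we get $\Lambda(E_n)\sim\sqrt{n/\log n}$. Theorem \ref{asymptotic} now gives the upper bound for $K(E_n)$.

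The open unit ball of $E_n$ is a union of polydiscs centred at $0$, so $K(E_n)\ge K(\ell_\infty^n)$. The lower bound therefore follows from the theorem of \cite{BPS} that $K(\ell_\infty^n)\sim\sqrt{(\log n)/n}$.
\end{proof}

The last theorem shows that the upper bound in \eqref{KR} can be attained, up to a constant. The same is true of the lower bound, even when $R$ is a power of $n$.

\begin{example}
Let $E=\ell_1^d(\ell_\infty^d)$ with $d\ge2$, so that $n=d^2$. If $w$ has blocks $w_1,\dots,w_d$, then $\|w\|_{E'}=\max_j\|w_j\|_1$ and $\|w\|_{M(E,\ell_2)}=\max_j\|w_j\|_2$. Thus $R=\sqrt d$. For $k\le d$ let $P$ be the product, over the first $k$ blocks, of the sum of the coordinates in the block. Then $\|P\|=(d/k)^k$ and $[P]=(\sqrt d/k)^k$, so that $L_k\ge R^k$. With $k=\lceil\log d\rceil$ we get $\Lambda\ge R/\sqrt e$. By Theorem \ref{main} the Bohr radius of $E$ has order $1/R=n^{-1/4}$, with no logarithmic factor.
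\end{example}

\end{document}
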